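\documentclass[reqno,english]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]
\newcommand{\Sph}{\mathbb{S}}

\title[A short proof of sharp Beckner's inequality]{A Short Proof of the Sharp Beckner Inequality for Axially Symmetric Functions on $\mathbb{S}^6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gui, Li, Wei and Ye that, for $\frac12\le\alpha<1$, the equation
$$\alpha P_6u+120\Big(1-\frac{e^{6u}}{\int_{\Sph^6}e^{6u}}\Big)=0\quad\text{on }\Sph^6$$
has no non-constant axially symmetric solution, and of the resulting sharp Beckner inequality. Let $m$ be the second moment of the normalized density along the axis. It is known that $m\le\frac15$. We show that a trace bound for the linearized equation forces $m\ge\alpha-\frac15$ whenever $u$ is not constant. Each bound comes from one application of the Cauchy--Schwarz inequality, and both are proved in full.
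\end{abstract}

\maketitle

\section{Introduction and Main Results}

Let $dw$ be the rotation invariant probability measure on $\Sph^6\subset\mathbb{R}^7$, and let $P_6=-\Delta(-\Delta+4)(-\Delta+6)$ be the Paneitz operator. Beckner's inequality \cite{Beckner} concerns the functional
\begin{equation*}
J_\alpha(u)=\frac{\alpha}{2}\int_{\Sph^6}uP_6u\,dw+120\int_{\Sph^6}u\,dw-20\ln\int_{\Sph^6}e^{6u}\,dw,
\end{equation*}
and states that
\begin{equation}\label{beckner}
J_1(u)\ge0\quad\text{for all }u\in H^3(\Sph^6).
\end{equation}
On the set $\mathcal{L}=\{u\in H^3(\Sph^6):\int_{\Sph^6}\xi e^{6u}\,dw(\xi)=0\}$, a smaller coefficient still gives a lower bound. Namely, by Chang--Yang \cite[Lemma 4.6]{CY1995} (see also Wei--Xu \cite{WX}),
\begin{equation}\label{aubin}
\inf_{u\in\mathcal{L}}J_\alpha(u)>-\infty\quad\text{for every }\alpha>\tfrac12 .
\end{equation}
The generalized Chang--Yang conjecture asks whether this infimum is $0$ for all $\alpha\ge\frac12$. It leads to the question of rigidity for the $Q$-curvature type equation
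\begin{equation}\label{paneitz}
\alpha P_6u+120\Big(1-\frac{e^{6u}}{\int_{\Sph^6}e^{6u}\,dw}\Big)=0\quad\text{on }\Sph^6 .
\end{equation}

On $\Sph^2$ the conjecture goes back to \cite{CY1987}. Gui--Wei \cite{GW} proved it for axially symmetric functions, improving on Feldman--Froese--Ghoussoub--Gui \cite{FFGG}, and Gui--Moradifam \cite{GM} proved it in general. On $\Sph^4$ the axially symmetric case is due to Li--Wei--Ye \cite{LWY}. On $\Sph^6$, Gui--Hu--Xie \cite{GHX} obtained axially symmetric rigidity for $0.6168\le\alpha<1$ and found non-constant solutions for $\frac17<\alpha<\frac12$. The sharp range was reached by Gui--Li--Wei--Ye \cite{GLWY6}.

Much more is now known on $\Sph^N$, $N\ge3$. The last four authors proved the inequality, first under axial symmetry \cite{GLWYaxial} and then in general \cite{GLWYfull}, by classifying stable critical points. In \cite{GLWYrigid} they classified all axially symmetric solutions for even $N$ and for $N=3,5,7$. Finally, Gui--Hu--Li--Wei--Xie--Ye \cite{GHLWXY} proved rigidity for $\alpha\ge\frac12$, $\alpha\ne1$, with no symmetry assumption.

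Our purpose is to give a simpler proof of the theorem of \cite{GLWY6}. For functions of $x=\xi_7$ alone, $dw$ reduces to $\frac{15}{16}(1-x^2)^2dx$, and $I_\alpha:=\frac{16}{15}J_\alpha$ takes the form
\begin{align*}
I_\alpha(u)={}&-\frac{\alpha}{2}\int_{-1}^1(1-x^2)^2[(1-x^2)^3u']^{(5)}u+120\int_{-1}^1(1-x^2)^2u\\
&-\frac{64}{3}\ln\Big(\frac{15}{16}\int_{-1}^1(1-x^2)^2e^{6u}\Big).
\end{align*}
The constraint set becomes
\begin{equation*}
\mathcal{L}_r=\Big\{u\in H^3(\Sph^6):\ u=u(x),\ \int_{-1}^1x(1-x^2)^2e^{6u}\,dx=0\Big\}.
\end{equation*}
(The space is written $H^2$ in \cite{GLWY6}, but the quadratic term is finite precisely on $H^3$.)

\begin{theorem}\label{main}
Let $\alpha\ge\frac12$. Every critical point of $I_\alpha$ restricted to $\mathcal{L}_r$ is constant, and
$$\inf_{u\in\mathcal{L}_r}I_\alpha(u)=0 .$$
If moreover $\alpha\ne1$, then every axially symmetric solution $u\in H^3(\Sph^6)$ of \eqref{paneitz} is constant.
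\end{theorem}

The proof in \cite{GLWY6} rests on pointwise estimates for Gegenbauer polynomials and on an induction whose initial range is checked by computer. The shortest earlier proof that we know is the one in \cite{GHLWXY}. It starts from the bound $m\le\frac15$ of \cite{GLWYfull} for the second moments of the normalized density. It then bounds the moments of every order, in every direction, by induction, and sums these bounds to control the maximum of the density. The result contradicts a lower bound for that maximum, which comes from the spectral gap of $P_6$.

We keep the first step and replace all the others by one observation. If $u$ is not constant, its rotational derivatives produce an eigenfunction, with eigenvalue $\alpha$, of a positive integral operator in the variable $x$. This operator has trace $\frac65$, whatever $u$ is. It dominates a rank one operator of trace $1-m$, which annihilates the eigenfunction because the center of mass is zero. Hence
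$$\alpha\le\tfrac65-(1-m)\le\tfrac25 .$$
Unlike the proof in \cite{GHLWXY}, this argument depends on axial symmetry.

The bound $m\le\frac15$ and its proof by Cauchy--Schwarz are due to \cite[Theorem 1.4 and Lemma 3.7]{GLWYfull}, and the identity behind it is derived below as in \cite[Lemma 2.3]{GHLWXY}. The kernel of our operator, written as a Gegenbauer series, appears together with its diagonal value in \cite[Lemma 2.2]{GLWYaxial} (see also \cite[Section 2.1]{GLWYrigid}), where it serves to estimate Gegenbauer coefficients. Bounding eigenvalues by a trace in one angular sector is an old idea, familiar from Bargmann \cite{Bargmann}. Our contribution is to apply it to the linearization of \eqref{paneitz}, in Proposition \ref{lower}.

Section 2 contains the integral form of the equation and two identities that follow from it. The two bounds for $m$ are proved in Section 3 and combined in Section 4. The appendix verifies the classical formula for the Green function of $P_6$.

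\section{Preliminaries and some basic identities}

Integrals without a specified domain are taken over $\Sph^6$ or $\Sph^6\times\Sph^6$. For $\xi,\eta\in\Sph^6$ we write
$$x=\xi_7,\qquad y=\eta_7,\qquad s=\xi\cdot\eta .$$
The following formula is well known (see e.g. \cite[Lemma 3.2]{GLWYfull}). A proof is included in Appendix \ref{appendix}.

\begin{lemma}\label{green}
For every $v\in C^\infty(\Sph^6)$,
$$v(\xi)-\int v\,dw=-\frac1{120}\int\ln(1-s)\,P_6v(\eta)\,dw(\eta).$$
\end{lemma}

Throughout Sections 2 and 3, $\alpha\ge\frac12$, and $u$ is either
\begin{itemize}
\item[(a)] a critical point of $I_\alpha$ restricted to $\mathcal{L}_r$, or
\item[(b)] an axially symmetric $H^3$ solution of \eqref{paneitz}, with $\alpha\ne1$.
\end{itemize}
We set
$$g=\frac{e^{6u}}{\int e^{6u}\,dw},\qquad d\mu=g\,dw,\qquad m=\int x^2\,d\mu\in(0,1),\qquad G=(1-x^2)u' .$$
In both cases there is $\lambda\in\mathbb{R}$ such that
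\begin{equation}\label{EL}
\alpha P_6u=120\big((1+\lambda x)g-1\big).
\end{equation}
In case (b), $\lambda=0$. In case (a), $\lambda$ is a Lagrange multiplier; the constraint is regular because $m>0$. Here \eqref{EL} holds at first against axially symmetric test functions, and then against all of them, by averaging over the rotations about the axis. Applying \eqref{beckner} to multiples of $u$ shows that $g\in L^p$ for all $p<\infty$, so $u\in C^\infty(\Sph^6)$ by elliptic regularity.

Integrating \eqref{EL} gives $\int(1+\lambda x)\,d\mu=1$. Since $\int\ln(1-s)\,dw(\eta)$ does not depend on $\xi$, Lemma \ref{green} gives
\begin{equation}\label{integral}
\alpha u(\xi)=-\int\ln(1-s)\,(1+\lambda y)\,d\mu(\eta)+\text{const}.
\end{equation}

\begin{lemma}\label{identities}
We have $\lambda=0$ and $\int x\,d\mu=\int G\,d\mu=0$. Moreover,
\begin{equation}\label{Q}
Q:=\frac12\iint\frac{(x-y)^2}{1-s}\,d\mu\,d\mu=m-\frac{\alpha}{6}(7m-1).
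\end{equation}
\end{lemma}

\begin{proof}
The vector field $X=\nabla x=e_7-x\xi$ satisfies $Xx=1-x^2$, $\operatorname{div}X=-6x$, $Xu=G$ and $Xg=6Gg$. Integration by parts therefore gives
\begin{equation}\label{parts}
\int G\,d\mu=\int x\,d\mu,\qquad \int xG\,d\mu=-\frac16\int\operatorname{div}(xX)\,d\mu=\frac{7m-1}{6}.
\end{equation}
The gradient of $\ln(1-s)$ is $O(|\xi-\eta|^{-1})$, so we may apply $X$ to \eqref{integral} under the integral sign. As $Xs=y-xs=x(1-s)-(x-y)$, we get
\begin{equation}\label{G}
x-\alpha G(x)=\int\frac{x-y}{1-s}\,(1+\lambda y)\,d\mu(\eta).
\end{equation}
Integrate \eqref{G} against $d\mu(\xi)$ and symmetrize in $\xi$ and $\eta$. By \eqref{parts}, the result is
$$(1-\alpha)\int x\,d\mu=-\lambda Q .$$
Since $Q>0$, this gives $\lambda=0$ in case (a), and $\int x\,d\mu=0$ in case (b). The first assertion follows. Integrating \eqref{G} against $x\,d\mu(\xi)$ and symmetrizing again gives \eqref{Q}.
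\end{proof}

\section{Estimates of the second moment}

We begin with the upper bound of \cite{GLWYfull}.

\begin{proposition}\label{upper}
We have $m\le\frac15$.
\end{proposition}

\begin{proof}
By axial symmetry and Lemma \ref{identities}, $\int\xi\,d\mu=0$ and $\int x\xi\,d\mu=me_7$. Hence
$$\frac12\iint(x-y)^2\,d\mu\,d\mu=m,\qquad \frac12\iint(x-y)^2(1-s)\,d\mu\,d\mu=m+m^2 .$$
The Cauchy--Schwarz inequality gives $m^2\le Q\,(m+m^2)$, that is, $Q\ge\frac{m}{1+m}$. By \eqref{Q},
$$\alpha(7m-1)(1+m)\le6m^2 .$$
Suppose $m>\frac15$. Then $7m-1>0$, so the inequality remains true with $\alpha$ replaced by $\frac12$. It then reads $(1-m)(1-5m)\ge0$, which is false for $\frac15<m<1$.
\end{proof}

For the lower bound we use the coordinates
$$\xi=(r\omega,x),\qquad\eta=(\rho\omega',y),\qquad r=\sqrt{1-x^2},\qquad\rho=\sqrt{1-y^2},$$
where $\omega,\omega'\in\Sph^5$. With $t=\omega\cdot\omega'$ we have $s=xy+r\rho t$. Under $\mu\otimes\mu$ the variables $x,y,t$ are independent, and the density of $t$ is proportional to $(1-t^2)^{3/2}$. We write $\langle\cdot\rangle$ for the average in $t$. The odd moments of $t$ vanish, and $\langle t^2\rangle=\frac16$. Define
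$$K(x,y)=-6\,\big\langle t\ln(1-xy-r\rho t)\big\rangle,\qquad x,y\in(-1,1).$$

\begin{lemma}\label{kernel}
There are constants $a_{ij}\ge0$, with $a_{01}=1$, such that
$$K(x,y)=\sum_{i,j\ge0}a_{ij}\,(x^ir^j)(y^i\rho^j).$$
Moreover, $K(x,x)=\frac65$ for all $x\in(-1,1)$.
\end{lemma}

\begin{proof}
Expand $-\ln(1-s)=\sum_{n\ge1}\frac1n(xy+r\rho t)^n$ by the binomial theorem. Since $|xy|+r\rho\le1$, the absolute values of the terms sum to at most $-\ln\big(r\rho(1-|t|)\big)$, which is integrable in $t$. Averaging term by term gives the expansion, with $a_{00}=0$ and
$$a_{ij}=\frac{6}{i+j}\binom{i+j}{j}\langle t^{j+1}\rangle\ge0\qquad(i+j\ge1).$$
In particular $a_{01}=6\langle t^2\rangle=1$.

For $y=x$ we have $1-s=r^2(1-t)$. As $\langle t\rangle=0$, it follows that $K(x,x)=-6\langle t\ln(1-t)\rangle$. An integration by parts gives
$$-\int_{-1}^1t(1-t^2)^{3/2}\ln(1-t)\,dt=\frac15\int_{-1}^1\frac{(1-t^2)^{5/2}}{1-t}\,dt=\frac15\int_{-1}^1(1+t)(1-t^2)^{3/2}\,dt .$$
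Thus $K(x,x)=\frac65\langle1+t\rangle=\frac65$.
\end{proof}

\begin{proposition}\label{lower}
If $u$ is not constant, then $m\ge\alpha-\frac15$.
\end{proposition}

\begin{proof}
Let $f(x)=r\,u'(x)$. Then $|f|=|\nabla u|$, so $f$ is bounded and $\int f^2\,d\mu>0$. For $1\le l\le6$, the rotation field $R_l=\xi_l\partial_7-\xi_7\partial_l$ satisfies $R_lu=f(x)\omega_l$ and $R_lg=6gR_lu$. Convolution with $\ln(1-s)$ commutes with rotations. Applying $R_l$ to \eqref{integral}, in which $\lambda=0$, we therefore obtain
$$\alpha f(x)\,\omega_l=-6\int\ln(1-s)\,f(y)\,\omega_l'\,d\mu(\eta).$$
Multiply by $f(x)\omega_l$, sum over $l$, and integrate against $d\mu(\xi)$. By Lemma \ref{kernel},
\begin{equation}\label{form}
\alpha\int f^2\,d\mu=\iint K(x,y)f(x)f(y)\,d\mu\,d\mu=\sum_{i,j}a_{ij}\Big(\int x^ir^jf\,d\mu\Big)^2 .
\end{equation}
Termwise integration is allowed because the absolute values of the terms of $K(x,y)$ sum to at most $\frac12\big(K(x,x)+K(y,y)\big)=\frac65$.

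The term $(i,j)=(0,1)$ in \eqref{form} vanishes, since $\int rf\,d\mu=\int G\,d\mu=0$ by Lemma \ref{identities}. Apply the Cauchy--Schwarz inequality to each of the other terms and divide by $\int f^2\,d\mu$. This gives
\begin{equation*}
\alpha\le\sum_{(i,j)\ne(0,1)}a_{ij}\int x^{2i}r^{2j}\,d\mu=\int\big(K(x,x)-r^2\big)\,d\mu=\frac65-(1-m).\qedhere
\end{equation*}
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Let $u$ be as in (a) or (b). If $u$ were not constant, Propositions \ref{upper} and \ref{lower} would give
$$\frac12\le\alpha\le m+\frac15\le\frac25 .$$
This contradiction proves both rigidity statements.

The value of the infimum now follows by the direct method. Let $\alpha>\frac12$ and fix $\alpha_0\in(\frac12,\alpha)$. By \eqref{aubin},
$$J_\alpha(u)\ge\frac{\alpha-\alpha_0}{2}\int uP_6u\,dw-C\quad\text{for all }u\in\mathcal{L}_r .$$
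Adding constants changes neither $J_\alpha$ nor $\mathcal{L}_r$, so we may take a minimizing sequence $u_n\in\mathcal{L}_r$ with $\int u_n\,dw=0$. It is bounded in $H^3$, and a subsequence converges to some $u$ weakly in $H^3$ and almost everywhere. By \eqref{beckner} applied to $2u_n$, the functions $e^{6u_n}$ are bounded in $L^2$, so they converge to $e^{6u}$ in $L^1$. Hence $u\in\mathcal{L}_r$, and $u$ is a minimizer by weak lower semicontinuity of the quadratic term.

By the first part, $u$ is constant. Since $I_\alpha$ vanishes on constants, $\inf_{\mathcal{L}_r}I_\alpha=0$. Finally, letting $\alpha\downarrow\frac12$ in the inequality $I_\alpha(v)\ge0$, for each fixed $v\in\mathcal{L}_r$, gives the case $\alpha=\frac12$.
\end{proof}

\begin{remark}
On $\Sph^N$, $N\ge3$, the same computations give $m\le\frac1{N-1}$ and, for non-constant $u$, $m\ge\alpha-\frac1{N-1}$. The argument therefore applies unchanged in every dimension $N\ge6$.
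\end{remark}

\appendix
\section{Proof of Lemma \ref{green}}\label{appendix}

On spherical harmonics of degree $k\ge1$, $P_6$ acts as multiplication by $(k+5)!/(k-1)!$. By the Funk--Hecke formula \cite{Morimoto}, convolution with $-\ln(1-s)$ acts on them as multiplication by
$$\kappa_k=-\frac{15}{16}\int_{-1}^1\ln(1-z)\,F_k(z)(1-z^2)^2\,dz .$$
Here $F_k=C_k^{5/2}/C_k^{5/2}(1)$ is the normalized Gegenbauer polynomial, given by Rodrigues' formula
$$(1-z^2)^2F_k(z)=\frac{(-1)^k}{2^{k-1}(k+2)!}\,\frac{d^k}{dz^k}(1-z^2)^{k+2}.$$
Integrating by parts $k$ times, with no boundary terms, we find
$$\kappa_k=\frac{15}{16}\,\frac{(k-1)!}{2^{k-1}(k+2)!}\int_{-1}^1(1-z)^2(1+z)^{k+2}\,dz=120\,\frac{(k-1)!}{(k+5)!}.$$
Thus the lemma holds for spherical harmonics of positive degree, and it is trivial for constants. Both sides are continuous from $H^6$ to $L^2$, so it holds for all smooth $v$. \qed

\end{document}
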